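\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lc}{L^{\mathrm{cl}}}
\newcommand{\Lo}{L^{(1)}}

\title[Uniform eigenvalue estimates for polyharmonic operators]{Negative eigenvalue estimates for polyharmonic Schr\"odinger operators: the optimal constant up to an absolute factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
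\subjclass[2020]{35P15, 35J30; 47A75, 31C15, 81Q10}
\keywords{polyharmonic Schr\"odinger operators, measure potentials, Cwikel--Lieb--Rozenblum inequality, Lieb--Thirring conjecture}

\begin{document}

\begin{abstract}
We study the number of negative eigenvalues of $(-\Delta)^l-\mu$ in $\R^\Nb$, $2l<\Nb$. For every order and every dimension, the optimal constant in the Cwikel--Lieb--Rozenblum inequality is shown to be at most $41$ times the larger of the classical and the one-bound-state constants. Thus the Lieb--Thirring conjecture for the number of bound states, which is false as an equality, holds up to an absolute factor. For $\Nb\le 2l+2$ we also treat singular measure-potentials, and prove that the trace inequality for one function implies the eigenvalue estimate with a loss depending only on the exponent. As an application, we obtain Lieb--Thirring estimates which are uniform in the order and the dimension.
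\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Cwikel--Lieb--Rozenblum (CLR) inequality bounds the number of negative eigenvalues of $H_V=(-\Delta)^l-V$ in $L^2(\R^\Nb)$, $2l<\Nb$, $V\ge0$, by a multiple of the phase volume:
\begin{equation}\label{CLR}
N(0;H_V)\le L_{l,\Nb}\int_{\R^\Nb}V^{p}\dd x,\qquad p=\frac{\Nb}{2l};
\end{equation}
see \cite{FLW} for its history. The optimal constant $L_{l,\Nb}$ has two evident lower bounds. Strong coupling gives the classical constant $\Lc_\Nb$, and potentials with one bound state give a constant $\Lo_{l,\Nb}$, a power of the Sobolev constant. For $l=1$, Lieb and Thirring \cite{LT} conjectured that the larger of the two is optimal, both here and in the estimates for sums of positive powers of the eigenvalues. For positive powers there has been much recent progress, see \cite{RS,OAI,FI,lift}. For \eqref{CLR} the conjecture fails when $l=1$ and $\Nb\ge7$, as Glaser, Grosse and Martin \cite{GGM} showed.

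One may still ask whether the conjecture predicts the correct size of the constant. This is known as long as $p$ stays away from $1$. For high orders near the critical one it has not been known. The best available bounds, due to Frank \cite{Fr} and to Hundertmark, Kunstmann, Ried and Vugalter \cite{HKRV}, see also \cite{CR}, exceed $\Lc_\Nb$ by a factor of order $1/(p-1)$. For $l\le1$ the estimate $L_{l,\Nb}\le e^{p-1}\Lo_{l,\Nb}$ covers this regime, see \cite{LS,FLS}, but its proof needs the positivity of the heat semigroup, which is lost for $l>1$.

Less is known about the constants when the potential is a measure. Nursultanov and Rozenblum \cite{NR} estimate the number of eigenvalues below a negative level by means of an Otelbaev function, built from a window of variable size. They leave aside the total number of negative eigenvalues and the size of the constants. CLR estimates for measures with an upper Ahlfors condition were found by Rozenblum and Tashchiyan \cite{RT}; see also \cite{BRT}. The proofs in \cite{NR,RT} use Besicovitch coverings, whose multiplicity grows exponentially with the dimension.

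The main result of this paper, Theorem \ref{main}, states that for all real $l>0$ and all $\Nb>2l$,
\begin{equation}\label{intro}
\max\{\Lc_\Nb,\Lo_{l,\Nb}\}\le L_{l,\Nb}\le 41\max\{\Lc_\Nb,\Lo_{l,\Nb}\}.
\end{equation}
The two constants exchange roles at $\Nb=2l+2$. For $\Nb\ge2l+2$ the number of negative eigenvalues never exceeds $41$ times the phase volume, whatever the order. For $\Nb=2l+1$ the ratio $L_{l,\Nb}/\Lc_\Nb$ has exact order $\sqrt l$. The earlier bounds for this ratio were of order $l$ in both dimensions $2l+1$ and $2l+2$.

In Sect.~2 we fix the notation and introduce a Birman--Schwinger form twisted by a field of unit vectors. Sect.~3 contains the main tool, which replaces the maximum principle when $\Nb\le2l+2$: the quotient of the screened and the free Green functions is a positive semidefinite kernel, bounded by $1$, with an explicit Gram representation. The range $\Nb\le 2l+2$ is familiar from the weighted positivity of $(-\Delta)^l$, studied by Maz'ya \cite{Maz} and, for fractional $l$, by Eilertsen \cite{Ei}. Our identity is a two-point relative of that property. The positivity of the quotient is analogous to a theorem of McCullough and Trent \cite{MT} on complete Pick kernels.

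In Sect.~4 we first deduce an estimate for general measures in terms of a variable window. It determines, for every measure $\nu$ and $\Nb\le 2l+2$, the optimal CLR constant for the potentials $V\nu$ up to a factor depending only on the exponent (Corollary \ref{equiv}). We then reduce the case $\Nb>2l+2$ to the twisted problem with $\Nb=2l+2$, using Newton's theorem in momentum space. Both steps use the idea of splitting off a part of small norm, which goes back to Cwikel \cite{Cw}. Sect.~5 deals with Lieb--Thirring estimates. In Sect.~6 we compare with earlier bounds and show that the factor in \eqref{intro} does not tend to $1$ for high orders.

We do not find the exact value of $L_{l,\Nb}$, and the number $41$ is not optimal. For small $l$ the numerical bounds in \cite{HKRV} remain better than ours.

\section{Notations and setting}

\subsection{Main notations}
The order $l>0$ may be any real number with $2l<\Nb$. We put
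\[
k=\Nb-2l,\qquad p=\frac{\Nb}{2l},\qquad \|u\|_l^2=(2\pi)^{-\Nb}\int|\xi|^{2l}|\widehat u(\xi)|^2\dd\xi .
\]
We write $B_r(x)$ for the open ball, $\omega_\Nb$ for the volume of the unit ball, and $\Lc_\Nb=(2\pi)^{-\Nb}\omega_\Nb$. Measures are non-negative Radon measures on $\R^\Nb$, and $V$ also stands for the measure $V\dd x$. Scalar products are linear in the first argument. The scalar product in $L^2(\mu)$ is denoted by $(\cdot,\cdot)$.

\subsection{Riesz kernels and measures}
The kernel of $(-\Delta)^{-l}$ is
\[
G_k(x,y)=c_k|x-y|^{-k},\qquad c_k=\frac{\Gamma(k/2)}{2^{\Nb-k}\pi^{\Nb/2}\Gamma((\Nb-k)/2)} .
\]
A measure $\mu$ has \emph{locally finite energy} if $G_k$ is locally integrable with respect to $\mu\otimes\mu$. Let $F$ be a bounded, compactly supported Borel function with values in a separable Hilbert space $\Gc$. For such $\mu$ one has, see \cite{La},
\begin{equation}\label{energy}
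I_k[F\mu]:=\iint G_k(x,y)\langle F(x),F(y)\rangle\dd\mu(x)\dd\mu(y)
=(2\pi)^{-\Nb}\int|\xi|^{k-\Nb}\|\widehat{F\mu}(\xi)\|^2\dd\xi .
\end{equation}

The condition $k\le2$ enters through the following classical result.

\begin{lemma}[Schoenberg \cite{Sch}]\label{schoenberg}
Let $0<k\le2$ and $D(x,y)=c_k^{-1}|x-y|^k$. There is a map $\iota$ from $\R^\Nb$ to a real Hilbert space such that $D(x,y)=\|\iota(x)-\iota(y)\|^2$. For every $t>0$ the kernel $e^{-tD}$ is positive semidefinite.
\end{lemma}

Integration in $t$ shows that $(D+\eta)^{-1}$ is positive semidefinite for all $\eta>0$.

For a measure $\nu$ and $\sigma>0$ we put
\[
A_\sigma(\nu)=\sup\{r^{-\sigma}\nu(B_r(x)):\ x\in\R^\Nb,\ r>0\}.
\]
The upper Ahlfors condition of order $\sigma$ means that $A_\sigma(\nu)<\infty$. If $\sigma>k$, it implies that $\nu$ has locally finite energy.

\subsection{Formulation of the problem}
For $\lambda\ge0$, let $N(-\lambda;H_\mu)$ be the supremum of the dimensions of the subspaces of $C_0^\infty(\R^\Nb)$ on which the form
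\[
\|u\|_l^2+\lambda\int|u|^2\dd x-\int|u|^2\dd\mu
\]
is negative definite. Whenever this form defines a semibounded operator $H_\mu+\lambda$, for instance under the capacitary condition of \cite{NR}, this is the dimension of the spectral subspace of $H_\mu$ for $(-\infty,-\lambda)$.

Given a measure $\nu\neq0$ and $\vartheta>1$, let $L(\nu,\vartheta)$ and $\Lo(\nu,\vartheta)$ be the least constants, possibly infinite, such that for all $V\ge0$ in $L^\vartheta(\nu)$,
\[
N(0;H_{V\nu})\le L(\nu,\vartheta)\int V^\vartheta\dd\nu,\qquad
\min\{1,N(0;H_{V\nu})\}\le \Lo(\nu,\vartheta)\int V^\vartheta\dd\nu .
\]
By H\"older's inequality and its converse, $\Lo(\nu,\vartheta)^{1/\vartheta}$ is the best constant in the trace inequality
\[
\|u\|^2_{L^{2\vartheta/(\vartheta-1)}(\nu)}\le C\|u\|_l^2 .
\]
For the Lebesgue measure and $\vartheta=p$ the two constants are denoted by $L_{l,\Nb}$ and $\Lo_{l,\Nb}$. The first inequality in \eqref{intro} follows from the definitions and Weyl's law.

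\begin{definition}
A \emph{twist} is a Borel map $e$ from $\R^\Nb$ to the unit sphere of a separable Hilbert space $\Gc$. For a measure $\mu$ of locally finite energy, $n_k(\mu,e)$ is the supremum of the dimensions of the spaces of bounded, compactly supported, complex Borel functions on which
\begin{equation}\label{BS}
I_k[fe\mu]>\int|f|^2\dd\mu,\qquad f\neq0 .
\end{equation}
\end{definition}

The trivial twist, $\Gc=\mathbb C$ and $e=1$, gives the Birman--Schwinger principle, which we need in the following form.

\begin{lemma}\label{BSP}
Let $\mu$ have locally finite energy. Then $N(0;H_\mu)\le n_k(\mu,1)$. If $n_k(\mu,1)\ge1$, then $N(0;H_\mu)\ge1$.
\end{lemma}

\begin{proof}
By \eqref{energy},
\[
I_k[f\mu]=\sup_{0\neq u\in C_0^\infty}\|u\|_l^{-2}\,|(u,f)|^2 .
\]
If $\|u\|_l^2<(u,u)$, it follows that $I_k[u\mu]>(u,u)$. This gives the first statement. If $(u,u)\le\|u\|_l^2$ for all $u$, then $I_k[f\mu]\le(f,f)$ for all $f$. This gives the second.
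\end{proof}

\section{The screened kernel. Definition and main properties}

In this section $k\le2$, the measure $\mu$ has compact support, $e$ is a twist and $\eta>0$. We put $D_\eta=D+\eta$, with $D=1/G_k$ as in Lemma \ref{schoenberg}, and
\[
t(y,x)=t_x(y)=\frac{\langle e(x),e(y)\rangle}{D_\eta(x,y)},\qquad
(Tf)(y)=\int t(y,z)f(z)\dd\mu(z)=(f,t_y).
\]
The kernel $t$ is bounded and positive semidefinite. Hence $T$ is a non-negative Hilbert--Schmidt operator in $L^2(\mu)$.

\begin{definition}
Let $f_x=(1+T)^{-1}t_x$. The \emph{screened kernel} is
\[
s(y,x)=t(y,x)-(f_x,t_y),\qquad x,y\in\R^\Nb .
\]
\end{definition}

The kernel $s$ is Borel and Hermitian, and $s(\cdot,x)=t_x-Tf_x=f_x$ in $L^2(\mu)$. It is therefore the integral kernel of $S=(1+T)^{-1}T$. For the trivial twist and $\eta=0$ it would be the Green function of $(-\Delta)^l+\mu$, which need not be positive when $l>1$.

\begin{proposition}\label{gram}
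The kernel $\theta(x,y)=D_\eta(x,y)s(y,x)$ is positive semidefinite, and $\theta(x,x)\le1$. Moreover, for all $x,y\in\R^\Nb$,
\begin{equation}\label{two}
|s(y,x)|\le G_k(x,y),\qquad \int D(x,z)\,|s(z,x)|^2\dd\mu(z)\le\frac12 .
\end{equation}
\end{proposition}

\begin{proof}
Set
\begin{equation}\label{beta}
\beta(x,y;z,w)=D_\eta(z,y)+D_\eta(x,w)-D_\eta(z,w)-D_\eta(x,y).
\end{equation}
The constant $\eta$ cancels here, and Lemma \ref{schoenberg} gives
\[
\beta(x,y;z,w)=2\langle\iota(z)-\iota(x),\iota(w)-\iota(y)\rangle .
\]
Let $m_x=\int f_x\,e\dd\mu\in\Gc$, and introduce the kernels
\begin{align*}
B_0(x,y)&=\langle e(x)-m_x,\ e(y)-m_y\rangle,\\
B_1(x,y)&=\iint\beta(x,y;z,w)\,t(w,z)f_x(z)\overline{f_y(w)}\dd\mu(z)\dd\mu(w),\\
B_2(x,y)&=\int\bigl(\beta(x,y;z,z)+\eta\bigr)f_x(z)\overline{f_y(z)}\dd\mu(z).
\end{align*}
All three are positive semidefinite. For $B_0$ and $B_2$ this is clear. For $B_1$, write $1/D_\eta(z,w)=\langle h(z),h(w)\rangle$ with a continuous Hilbert space valued map $h$. Then $B_1(x,y)=2\langle Z_x,Z_y\rangle$, where
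\[
Z_x=\int f_x(z)\,\bigl(\iota(z)-\iota(x)\bigr)\otimes h(z)\otimes e(z)\dd\mu(z).
\]

We claim that $\theta=B_0+B_1+B_2$. Insert \eqref{beta} into $B_1$, and use $Tf_x=t_x-f_x$ and $D_\eta(x,w)t_x(w)=\langle e(x),e(w)\rangle$. The four terms give, in order,
\begin{align*}
B_1(x,y)={}&\langle m_x,e(y)\rangle-\int D_\eta(z,y)f_x(z)\overline{f_y(z)}\dd\mu(z)\\
&+\langle e(x),m_y\rangle-\int D_\eta(x,w)f_x(w)\overline{f_y(w)}\dd\mu(w)\\
&-\langle m_x,m_y\rangle-D_\eta(x,y)(Tf_x,f_y).
\end{align*}
Since $D_\eta(z,z)=\eta$, we also have
\[
B_2(x,y)=\int\bigl(D_\eta(z,y)+D_\eta(x,z)\bigr)f_x(z)\overline{f_y(z)}\dd\mu(z)-D_\eta(x,y)(f_x,f_y).
\]
In the sum, the integrals and all terms containing $m_x$ or $m_y$ cancel. As $((1+T)f_x,f_y)=(f_x,t_y)$, what remains is
\[
(B_0+B_1+B_2)(x,y)=\langle e(x),e(y)\rangle-D_\eta(x,y)(f_x,t_y)=\theta(x,y).
\]

Thus $\theta$ is positive semidefinite, and $\theta(x,x)=1-\eta((1+T)f_x,f_x)\le1$. It follows that $|\theta|\le1$, which gives the first inequality in \eqref{two}. The second follows from
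\[
1\ge\theta(x,x)\ge B_2(x,x)\ge2\int D(x,z)|f_x(z)|^2\dd\mu(z). \qedhere
\]
\end{proof}

\section{Eigenvalue counting function. Estimates}

\subsection{Windows associated with a measure}
A \emph{window} is a Borel function $\delta:\R^\Nb\to(0,\infty]$. We call a pair $(x,y)$ \emph{near} if $|x-y|<\min\{\delta(x),\delta(y)\}$, and \emph{far} otherwise. The strength of $\mu$ inside the window is measured by
\[
\varepsilon(\mu,\delta)=\sup\Bigl\{\iint_{\mathrm{near}}G_k(x,y)f(x)f(y)\dd\mu(x)\dd\mu(y):\ f\ge0,\ \|f\|_{L^2(\mu)}\le1\Bigr\}.
\]
Smallness of this number plays the role of the capacitary condition defining the Otelbaev function in \cite{NR}.

\begin{theorem}\label{window}
Let $\Nb\le2l+2$. Suppose that $\varepsilon(\mu,\delta)\le\varepsilon<\frac12$ and $\delta^{-k}\in L^1(\mu)$. Then $\mu$ has locally finite energy, and for every twist $e$,
\begin{equation}\label{windowest}
n_k(\mu,e)\le\frac{c_k}{(\frac12-\varepsilon)^2}\int\delta(x)^{-k}\dd\mu(x).
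\end{equation}
The same bound holds for $N(0;H_\mu)$.
\end{theorem}

\begin{proof}
Put $\tau=c_k\delta^{-k}$. For far pairs,
\begin{equation}\label{far}
G_k(x,y)\le\tau(x)+\tau(y).
\end{equation}
Together with $\varepsilon(\mu,\delta)<\infty$, this shows that $\mu$ has locally finite energy.

Take a space of finite dimension $n$ on which \eqref{BS} holds. We may restrict $\mu$ to a compact set containing the supports of its elements, since this increases neither $\varepsilon(\mu,\delta)$ nor $\int\tau\dd\mu$. Let $T$ and $S$ be the operators of Sect.~3. By dominated convergence, $(Tf,f)\to I_k[fe\mu]$ as $\eta\to0$ for every bounded $f$. So we can fix $\eta$ such that $T$ has at least $n$ eigenvalues larger than $1$. Then $S$ has at least $n$ eigenvalues larger than $\frac12$.

Write $S=S'+S''$, where $S'$ and $S''$ are the self-adjoint operators whose kernels are the restrictions of $s$ to the near and to the far pairs. The first inequality in \eqref{two} gives $\|S'\|\le\varepsilon$. Hence $S''$ has at least $n$ eigenvalues larger than $\frac12-\varepsilon$. By \eqref{far} and the second inequality in \eqref{two},
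\begin{align*}
n(\tfrac12-\varepsilon)^2&\le\iint_{\mathrm{far}}|s(y,x)|^2\dd\mu(x)\dd\mu(y)\\
&\le\iint\bigl(\tau(x)+\tau(y)\bigr)D(x,y)|s(y,x)|^2\dd\mu(x)\dd\mu(y)\le\int\tau\dd\mu .
\end{align*}
This proves \eqref{windowest}. The last statement follows from Lemma \ref{BSP}.
\end{proof}

\subsection{Eigenvalue estimates for $\Nb\le2l+2$}
For $\vartheta>1$ we put
\[
K(\vartheta)=(\vartheta+1)^2\Bigl(\frac{4\vartheta(\vartheta+1)}{\vartheta-1}\Bigr)^{\vartheta-1}.
\]
What matters below is that $K(\vartheta)$ stays bounded as $\vartheta\to1$; its limit is $4$.

\begin{theorem}\label{ahlfors}
Let $\Nb\le2l+2$, $\sigma>k$, $\vartheta=\sigma/(\sigma-k)$ and $0<A=A_\sigma(\nu)<\infty$. Then for all $0\le V\in L^\vartheta(\nu)$ and every twist $e$,
\[
n_k(V\nu,e)\le K(\vartheta)\,c_k^{\vartheta}A^{\vartheta-1}\int V^\vartheta\dd\nu .
\]
The same bound holds for $N(0;H_{V\nu})$.
\end{theorem}

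\begin{proof}
Let $a=\sigma/k$, so that $(a-1)(\vartheta-1)=1$ and $\vartheta=a/(a-1)$. We have
\[
\nu\{y:G_k(x,y)>g\}\le Ac_k^ag^{-a}.
\]
By the layer-cake formula, for every $g>0$,
\begin{equation}\label{cake}
\int_{G_k(x,y)>g}G_k(x,y)^{\frac{a+1}2}\dd\nu(y)\le2\vartheta Ac_k^a\,g^{-\frac{a-1}2}.
\end{equation}
Define the window by $\tau:=c_k\delta^{-k}=bV^{\vartheta-1}$, with $b>0$ to be chosen. Then $V=(\tau/b)^{a-1}$. For a near pair, $G_k(x,y)$ exceeds both $\tau(x)$ and $\tau(y)$. In particular, $V(y)\le(G_k(x,y)/b)^{a-1}$. If $V(x)>0$, we apply \eqref{cake} with $g=\tau(x)$ and obtain
\[
\int_{\{y:\ (x,y)\text{ near}\}}V(x)^{\frac12}G_k(x,y)V(y)^{\frac12}\dd\nu(y)\le2\vartheta Ac_k^ab^{1-a}=:\varepsilon .
\]
The Schur test in $L^2(\nu)$ gives $\varepsilon(V\nu,\delta)\le\varepsilon$. We now take
\[
b=\Bigl(\frac{4\vartheta(\vartheta+1)}{\vartheta-1}A\Bigr)^{\vartheta-1}c_k^\vartheta .
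\]
Then $\varepsilon=\frac{\vartheta-1}{2(\vartheta+1)}$ and $\frac12-\varepsilon=\frac1{\vartheta+1}$. Since $\int\tau V\dd\nu=b\int V^\vartheta\dd\nu$, Theorem \ref{window} gives the result.
\end{proof}

\begin{corollary}\label{equiv}
Let $\Nb\le2l+2$. For every measure $\nu\ne0$ and every $\vartheta>1$,
\[
\Lo(\nu,\vartheta)\le L(\nu,\vartheta)\le2^\vartheta K(\vartheta)\,\Lo(\nu,\vartheta).
\]
\end{corollary}

\begin{proof}
Only the second inequality needs a proof, and we may assume that $\Lo(\nu,\vartheta)$ is finite. By the trace inequality, the restriction of $\nu$ to a ball is then a functional bounded in the norm $\|\cdot\|_l$. So $\nu$ has locally finite energy.

Let $\sigma=k\vartheta/(\vartheta-1)$. Take a ball $B$ of radius $r$ with $\nu(B)>0$, and let $V=v\chi_B$ with a constant $v>0$. The mean value of $|x-y|^2$ over $B\times B$ with respect to $\nu\otimes\nu$ is twice a variance, and is therefore at most $2r^2$. By Jensen's inequality,
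\[
I_k[V\nu]\ge c_k(2r^2)^{-k/2}v^2\nu(B)^2 .
\]
This exceeds $\int V\dd\nu$ as soon as $v>2^{k/2}r^k/(c_k\nu(B))$. For such $v$, Lemma \ref{BSP} gives $N(0;H_{V\nu})\ge1$. Consequently,
\[
\Lo(\nu,\vartheta)\ge2^{-k\vartheta/2}c_k^\vartheta\bigl(r^{-\sigma}\nu(B)\bigr)^{\vartheta-1}.
\]
Taking the supremum over $B$, we find $c_k^\vartheta A_\sigma(\nu)^{\vartheta-1}\le2^\vartheta\Lo(\nu,\vartheta)$. It remains to apply Theorem \ref{ahlfors}.
\end{proof}

For the Lebesgue measure and $k=2$, the constant in Theorem \ref{ahlfors} is comparable with the classical one. From now on we write $p_2=\Nb/(\Nb-2)$.

\begin{corollary}\label{ktwo}
Let $\Nb\ge42$. For all $0\le W\in L^{p_2}(\R^\Nb)$ and every twist $e$,
\[
n_2(W,e)\le33.1\,\Lc_\Nb\int W^{p_2}\dd x .
\]
\end{corollary}

\begin{proof}
Theorem \ref{ahlfors}, with $\sigma=\Nb$ and $A=\omega_\Nb$, gives the constant
\[
M=\frac{4(\Nb-1)^2}{(\Nb-2)^2}\,c_2\Bigl(\frac{4\Nb(\Nb-1)}{\Nb-2}\,\omega_\Nb c_2\Bigr)^{\frac2{\Nb-2}} .
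\]
Here $c_2=\Nb(\Nb-2)\Lc_\Nb$. By Stirling's inequality,
\[
\omega_\Nb c_2=\frac{\Nb(\Nb-2)}{2^\Nb\,\Gamma(\Nb/2+1)^2}\le\frac{\Nb-2}{\pi}\Bigl(\frac e\Nb\Bigr)^\Nb .
\]
Therefore
\[
\frac M{\Lc_\Nb}\le4e^2\,\frac{(\Nb-1)^2}{\Nb(\Nb-2)}\Bigl(\frac{4e^2}\pi\Bigr)^{\frac2{\Nb-2}} .
\]
The right-hand side decreases in $\Nb$ and is less than $33.1$ at $\Nb=42$.
\end{proof}

\subsection{Reduction of the case $\Nb>2l+2$}
For $k>2$ Lemma \ref{schoenberg} is false. The symbol $|\xi|^{-2l}$, however, is now superharmonic, and so it is a superposition of Newton potentials of spheres. A shift in momentum acts on a kernel as a twist. This is the reason for allowing twists above.

\begin{proposition}\label{lift}
Let $2<k<\Nb$. Suppose that $n_2(W,e)\le M\int W^{p_2}\dd x$ for all twists $e$ and all bounded $W\ge0$ with compact support. Then
\[
L_{l,\Nb}\le\bigl(\kappa^{\kappa}(1-\kappa)^{1-\kappa}\bigr)^{-p}M,\qquad\text{where }\ \kappa=\frac{k-2}{\Nb-2}.
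\]
\end{proposition}

\begin{proof}
By monotone convergence, it suffices to prove \eqref{CLR} when $V$ is bounded, has compact support, and is bounded away from zero on $\Omega=\{V>0\}$. Put $R=(V/\kappa)^{1/(2l)}$.

Let $\sigma_t$ be the normalized surface measure on the sphere $|\zeta|=t$. Newton's theorem states that
\[
\int|\xi-\zeta|^{2-\Nb}\dd\sigma_t(\zeta)=\max\{|\xi|,t\}^{2-\Nb}.
\]
So, by \eqref{energy}, for bounded $F$ vanishing outside $\Omega$,
\[
Q_t[F]:=\int I_2[e^{-ix\cdot\zeta}F]\dd\sigma_t(\zeta)=(2\pi)^{-\Nb}\int\max\{|\xi|,t\}^{2-\Nb}|\widehat F(\xi)|^2\dd\xi .
\]
In particular, $Q_t[F]\le t^{2-\Nb}\int|F|^2\dd x$. Let $\alpha=(k-2)(1-\kappa)=(\Nb-k)\kappa$. Direct integration gives
\[
|\xi|^{k-\Nb}=\alpha\int_0^\infty\max\{|\xi|,t\}^{2-\Nb}t^{k-3}\dd t,
\qquad\text{hence}\qquad
I_k[F]=\alpha\int_0^\infty Q_t[F]\,t^{k-3}\dd t .
\]
For each $t$ we split $F=\chi_{\{R>t\}}F+\chi_{\{R\le t\}}F$. The second part contributes
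\[
\alpha\int_0^\infty Q_t[\chi_{\{R\le t\}}F]\,t^{k-3}\dd t\le\kappa\int_\Omega R^{-2l}|F|^2\dd x=\kappa^2\int_\Omega\frac{|F|^2}V\dd x .
\]
To describe the first part, let $\Gc$ be the $L^2$ space of the measure $\alpha\int_0^\infty\sigma_t\,t^{k-3}\dd t$. For $x\in\Omega$ define $w(x)\in\Gc$ by
\[
w(x)(\zeta)=\chi_{\{|\zeta|<R(x)\}}e^{-ix\cdot\zeta},\qquad\text{so that}\qquad\|w(x)\|^2=(1-\kappa)R(x)^{k-2}.
\]
The first part contributes exactly $I_2[Fw]$. By Minkowski's inequality,
\begin{equation}\label{mink}
I_k[F]^{\frac12}\le I_2[Fw]^{\frac12}+\kappa\Bigl(\int_\Omega\frac{|F|^2}V\dd x\Bigr)^{\frac12}.
\end{equation}

On $\Omega$ we put
\[
e=\frac w{\|w\|},\qquad W=\frac{V\|w\|^2}{(1-\kappa)^2}=\frac\kappa{1-\kappa}R^{\Nb-2}.
\]
Outside $\Omega$, let $W=0$ and let $e$ be constant. Suppose that $I_k[fV]>\int|f|^2V\dd x$, and let $g=\chi_\Omega V\|w\|f/W$. Then \eqref{mink}, with $F=fV$, gives
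\[
I_2[geW]=I_2[Fw]>(1-\kappa)^2\int|f|^2V\dd x=\int|g|^2W\dd x .
\]
Since $g$ depends linearly on $f$, it follows that
\[
N(0;H_V)\le n_k(V,1)\le n_2(W,e)\le M\Bigl(\frac\kappa{1-\kappa}\Bigr)^{p_2}\kappa^{-p}\int V^p\dd x .
\]
As $p_2=(1-\kappa)p$, this is the required estimate.
\end{proof}

\subsection{The optimal constant}
Away from the critical order we use the bound of Frank \cite{Fr}, valid for all real $0<l<\Nb/2$:
\begin{equation}\label{frank}
L_{l,\Nb}\le\frac p{p-1}\Bigl(\frac{p(p+1)}{(p-1)^2}\Bigr)^{p-1}\Lc_\Nb .
\end{equation}

\begin{theorem}\label{main}
For all real $l>0$ and all $\Nb>2l$,
\[
\max\{\Lc_\Nb,\Lo_{l,\Nb}\}\le L_{l,\Nb}\le41\max\{\Lc_\Nb,\Lo_{l,\Nb}\}.
\]
If $\Nb\ge2l+2$, then $L_{l,\Nb}\le41\,\Lc_\Nb$.
\end{theorem}

\begin{proof}
The lower bound was noted in Sect.~2.

\textbf{The case $p\ge21/20$.} With $x=p-1$, the factor in \eqref{frank} equals
\[
(1+1/x)^{1+x}\,(1+2/x)^x .
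\]
The first term decreases in $x$, and the second increases to $e^2$. On the intervals $[\frac1{20},\frac1{10}]$, $[\frac1{10},\frac12]$ and $[\frac12,\infty)$ the product is therefore at most $21^{1.15}$, $11^{1.1}\sqrt5$ and $3^{3/2}e^2$, respectively. All three numbers are less than $39$.

\textbf{The case $p<21/20$, $k<2$.} Here $4p(p+1)\le8.61$, and $(8.61/x)^x$ increases for $0<x\le\frac1{20}$. Hence
\[
2^pK(p)\le2^{1.05}\cdot2.05^2\cdot172.2^{0.05}<12 .
\]
Corollary \ref{equiv} gives $L_{l,\Nb}\le12\,\Lo_{l,\Nb}$.

\textbf{The case $p<21/20$, $k\ge2$.} Now $\Nb>21k\ge42$. For $k=2$ we apply Corollary \ref{ktwo} and Lemma \ref{BSP}. For $k>2$ we have $\kappa\le k/\Nb<\frac1{21}$. The function $\kappa^{-\kappa}(1-\kappa)^{\kappa-1}$ increases on $(0,\frac12)$, so
\[
\bigl(\kappa^{\kappa}(1-\kappa)^{1-\kappa}\bigr)^{-p}\le21^{1/20}\cdot\frac{21}{20}<1.23 .
\]
Proposition \ref{lift} and Corollary \ref{ktwo} give $L_{l,\Nb}\le1.23\cdot33.1\,\Lc_\Nb<41\,\Lc_\Nb$.
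\end{proof}

\section{Lieb--Thirring-type estimate}

For $\gamma>0$ the classical constant is
\[
\Lc_{\gamma,l,\Nb}=(2\pi)^{-\Nb}\int(1-|\xi|^{2l})_+^\gamma\dd\xi=\gamma\,\mathrm B(\gamma,p+1)\,\Lc_\Nb ,
\]
where $\mathrm B$ is the beta function. By Weyl's law, the factor $C$ in the next theorem cannot be less than $1$.

\begin{theorem}\label{LTthm}
Let $\gamma>0$ and $0\le V\in L^{\gamma+p}(\R^\Nb)$. The negative eigenvalues $\lambda_j$ of $H_V$ satisfy
\[
\sum_j|\lambda_j|^\gamma\le C\,\Lc_{\gamma,l,\Nb}\int V^{\gamma+p}\dd x
\]
in each of the following cases:
\begin{enumerate}
\item $\Nb\ge2l+2$, with $C=41$;
\item $42\le\Nb<2l+2$ and $\gamma\ge4/(\Nb-2)$, with $C=272$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start from
\[
\sum_j|\lambda_j|^\gamma=\gamma\int_0^\infty\lambda^{\gamma-1}N(-\lambda;H_V)\dd\lambda .
\]
In the first case we use $N(-\lambda;H_V)\le N(0;H_{(V-\lambda)_+})$ and Theorem \ref{main}, and integrate in $\lambda$.

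In the second case $r=(\Nb-2)/(2l)<1$, so that
\[
|\xi|^{2l}+\lambda/2\ge(\lambda/2)^{1-r}|\xi|^{\Nb-2}.
\]
Thus $N(-\lambda;H_V)$ is at most the number of negative eigenvalues of
\[
(-\Delta)^{\Nb/2-1}-(\lambda/2)^{r-1}(V-\lambda/2)_+ .
\]
Since $rp_2=p$, Corollary \ref{ktwo} and Lemma \ref{BSP} give
\[
N(-\lambda;H_V)\le33.1\,\Lc_\Nb\,(\lambda/2)^{p-p_2}\int_{\{V>\lambda/2\}}V^{p_2}\dd x .
\]
We have $p_2-p\le2/(\Nb-2)\le\gamma/2$. Integration in $\lambda$ therefore yields the constant
\[
33.1\,\Lc_\Nb\,\frac{2^\gamma\gamma}{\gamma+p-p_2}\le33.1\cdot2^{\gamma+1}\Lc_\Nb .
\]
For $\gamma\le1$ we have $\Lc_\Nb\le(p+1)\Lc_{\gamma,l,\Nb}\le2.05\,\Lc_{\gamma,l,\Nb}$, which gives $C\le272$. For $\gamma>1$ we argue as in \cite{AL}: we apply the estimate with exponent $1$ to $(V-\lambda)_+$ and integrate against $\gamma(\gamma-1)\lambda^{\gamma-2}\dd\lambda$. This does not change $C$.
\end{proof}

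\begin{remark}
For $\Nb<2l+2$ and $0<\gamma<4/(\Nb-2)$ we do not determine the Lieb--Thirring constant up to an absolute factor.
\end{remark}

\section{Comparison with preceding results}

\subsection{General estimates}
Lieb's sharp Sobolev inequality \cite{Lieb} gives
\[
\frac{\Lo_{l,\Nb}}{\Lc_\Nb}=\frac{\Nb!}2\Bigl(\frac{\Gamma(k/2)}{\Gamma(\Nb-k/2)}\Bigr)^p .
\]
By Stirling's formula, for fixed $k$ and $\Nb\to\infty$,
\begin{equation}\label{ratio}
\frac{\Lo_{l,\Nb}}{\Lc_\Nb}\sim\frac12\,\Gamma(k/2)\,e^k\,\Nb^{1-k/2}.
\end{equation}
So, by Theorem \ref{main}, the ratio $L_{l,\Nb}/\Lc_\Nb$ has exact order $\Nb^{1-k/2}$ for $k<2$ and stays bounded for $k\ge2$. The factor in \eqref{frank} is larger than $\Nb/k$, and the one in \cite{HKRV} is of the same order. For $k=1$ these bounds are thus too large by a factor of order $\sqrt\Nb$, and for fixed $k\ge2$ by a factor of order $\Nb$.

The next example, modelled on \cite{GGM}, shows that the factor $41$ cannot be replaced by one tending to $1$ as $l\to\infty$.

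\begin{example}
For every fixed $k>2$,
\[
\liminf_{\Nb\to\infty}\frac{L_{l,\Nb}}{\max\{\Lc_\Nb,\Lo_{l,\Nb}\}}>1 .
\]
\end{example}

\begin{proof}
Let $V_0(x)=(2/(1+|x|^2))^{2l}$. By stereographic projection, the problem $(-\Delta)^lu=\Lambda V_0u$ has the eigenvalues
\[
\Lambda_j=\frac{\Gamma(j+\Nb-k/2)}{\Gamma(j+k/2)},\qquad j=0,1,\dots,
\]
whose eigenspaces correspond to the spherical harmonics of degree $j$ on $\mathbb S^\Nb$; see \cite{Be}. The harmonics of degree at most $j$ form a space of dimension $(2j+\Nb)(j+\Nb-1)!/(j!\,\Nb!)$. Moreover, $\Lc_\Nb\int V_0^p\dd x=2/\Nb!$. Taking $V=\Lambda V_0$ with $\Lambda\downarrow\Lambda_j$, we obtain
\[
\frac{L_{l,\Nb}}{\Lc_\Nb}\ge\frac{(j+\Nb/2)\,(j+\Nb-1)!}{j!\,\Lambda_j^p}.
\]
If $\Nb\to\infty$ and $j/\Nb\to x>0$, the right-hand side tends to
\[
\Bigl(1+\frac1{2x}\Bigr)e^k\Bigl(1+\frac1x\Bigr)^{-k(x+1/2)}=1+\frac1{2x}+O(x^{-2}).
\]
This exceeds $1$ for large $x$. On the other hand, $\Lo_{l,\Nb}/\Lc_\Nb\to0$ by \eqref{ratio}.
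\end{proof}

\subsection{Estimates for singular measures}
Apart from its constant, the estimate for $N(0;H_{V\nu})$ in Theorem \ref{ahlfors} is the one in \cite{RT}. The constant obtained here involves the order and the dimension only through the exponent $\vartheta$ and the normalization $c_k$ of the Green function. By the proof of Corollary \ref{equiv}, for each individual $\nu$ it is optimal up to the factor $2^\vartheta K(\vartheta)$. This applies, in particular, to surface measures.

Corollary \ref{equiv} extends the quantitative equivalence of the Sobolev and CLR inequalities \cite{LS,FLS} to operators of arbitrarily high order. Its factor tends to $8$ as $\vartheta\to1$. For no fixed $k>2$ can the corollary hold with a factor that depends only on $\vartheta$ and stays bounded as $\vartheta\to1$. Indeed, by \eqref{ratio}, $L_{l,\Nb}/\Lo_{l,\Nb}\ge\Lc_\Nb/\Lo_{l,\Nb}\to\infty$, while $p\to1$. In this sense the condition $\Nb\le2l+2$ is sharp.

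\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman, E. H. Lieb, \emph{On semi-classical bounds for eigenvalues of Schr\"odinger operators}, Phys. Lett. A \textbf{66} (1978), 427--429.

\bibitem{Be} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. \textbf{138} (1993), 213--242.

\bibitem{BRT} N. Bez, K. M. Rogers, S. Toyoshima, \emph{Orthonormal Sobolev estimates with fractal measures}, arXiv:2607.15826.

\bibitem{CR} T. C. Corso, T. Ried, \emph{On a variational problem related to the Cwikel--Lieb--Rozenblum and Lieb--Thirring inequalities}, Comm. Math. Phys. \textbf{406} (2025).

\bibitem{Cw} M. Cwikel, \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}, Ann. of Math. \textbf{106} (1977), 93--100.

\bibitem{Ei} S. Eilertsen, \emph{On weighted positivity and the Wiener regularity of a boundary point for the fractional Laplacian}, Ark. Mat. \textbf{38} (2000), 53--75.

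\bibitem{Fr} R. L. Frank, \emph{Cwikel's theorem and the CLR inequality}, J. Spectr. Theory \textbf{4} (2014), 1--21.

\bibitem{FI} R. L. Frank, P. Ivanisvili, \emph{The sharp Lieb--Thirring inequality in two dimensions at small exponents}, arXiv:2612.36743.

\bibitem{FLW} R. L. Frank, A. Laptev, T. Weidl, \emph{Schr\"odinger operators: eigenvalues and Lieb--Thirring inequalities}, Cambridge University Press, 2023.

\bibitem{FLS} R. L. Frank, E. H. Lieb, R. Seiringer, \emph{Equivalence of Sobolev inequalities and Lieb--Thirring inequalities}, XVIth International Congress on Mathematical Physics, World Scientific, 2010, 523--535.

\bibitem{GGM} V. Glaser, H. Grosse, A. Martin, \emph{Bounds on the number of eigenvalues of the Schr\"odinger operator}, Comm. Math. Phys. \textbf{59} (1978), 197--212.

\bibitem{HKRV} D. Hundertmark, P. Kunstmann, T. Ried, S. Vugalter, \emph{Cwikel's bound reloaded}, Invent. Math. \textbf{231} (2023), 111--167.

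\bibitem{La} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem{LS} D. Levin, M. Solomyak, \emph{The Rozenblum--Lieb--Cwikel inequality for Markov generators}, J. Anal. Math. \textbf{71} (1997), 173--193.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem{LT} E. H. Lieb, W. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem{Maz} V. Maz'ya, \emph{The Wiener test for higher order elliptic equations}, Duke Math. J. \textbf{115} (2002), 479--512.

\bibitem{MT} S. McCullough, T. T. Trent, \emph{Invariant subspaces and Nevanlinna--Pick kernels}, J. Funct. Anal. \textbf{178} (2000), 226--249.

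\bibitem{NR} M. Nursultanov, G. Rozenblum, \emph{Negative eigenvalue estimates for polyharmonic Schr\"odinger operators with measure-potentials: the subcritical case}, arXiv:2607.20098.

\bibitem{OAI} OpenAI, \emph{Sharp one-dimensional Lieb--Thirring constants}, preprint, 2026, github.com/openai/math.

\bibitem{RS} L. Read, M. R. Schulz, \emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478.

\bibitem{RT} G. Rozenblum, G. Tashchiyan, \emph{Eigenvalues of the Birman--Schwinger operator for singular measures: the noncritical case}, J. Funct. Anal. \textbf{283} (2022).

\bibitem{Sch} I. J. Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem{lift} \emph{Sharp Lieb--Thirring inequalities via compensated dimensional lifting}, preprint, arXiv:2612.37724.

\end{thebibliography}

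\end{document}
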